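# Skew-symmetric endomorphisms in $\mathbb R^{p,q}$: unified canonical forms with a nearly minimal number of parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unified canonical form for $\mathfrak{so}(p,q)$, $p\le q$, is a single matrix, affine in its parameters, to which every non-zero skew-symmetric endomorphism can be brought by a change of orthonormal basis. It needs at least $r=\lfloor (p+q)/2\rfloor$ parameters, and Mars and Peón-Nieto attained this bound in Lorentzian signature. We construct such forms in every signature. The first is a short explicit formula with $r+5p-3$ parameters. The second has $r+O(\log^2p)$ parameters, so the lower bound is attained asymptotically, uniformly in the signature. For forms that contain a Cartan subalgebra, as ours do, a logarithmic excess is unavoidable. In signatures $(2,2)$ and $(2,3)$ we prove that the minimum is exactly three, one more than the rank. This gives optimal canonical forms for the Killing vectors of $\mathrm{AdS}_3$ and $\mathrm{AdS}_4$, and for the global conformal Killing vectors of their boundaries.

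## 1. Introduction

The adjoint orbits of a classical Lie algebra are normally described by a list. One splits an element into indecomposable pieces and writes a different matrix for each combination of pieces. A list is adequate for recognising an orbit, but a computation that depends on the element must be repeated for every entry. It is more convenient to have one matrix, with few parameters, that covers all the cases.

The algebras $\mathfrak{so}(p,q)$ are a natural place to ask for this. They describe the Killing vectors of spaces of constant curvature and the conformal Killing vectors of flat spaces. Their orbits are classified in [3, 4, 5]. For anti-de Sitter space, where $p=2$, explicit lists are given in [6, 7, 8] and are still used case by case [9].

Mars and Peón-Nieto [1] found that the list can be dispensed with in $\mathfrak{so}(1,2)$ and $\mathfrak{so}(1,3)$: one affine family of matrices represents every non-zero element. In [2] they extended this to $\mathfrak{so}(1,q)$. Their number of parameters equals the rank $r$, which is the least possible. To our knowledge no counterpart is known for $p\geq2$. Kostant's slice [10] also has $r$ parameters, but it contains only regular elements. Subspaces meeting all orbits have been studied for compact groups under the name of universal subspaces [11].

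Let $\nu(p,q)$ be the least number of parameters of such a family. We prove that
$$r\le \nu(p,q)\le r+\min\{\,5p-3,\ 101(1+49\ln p)^2\,\},\qquad \nu(2,2)=\nu(2,3)=3 .$$
Thus $\nu(p,q)/r\to1$ as $p+q\to\infty$, whatever the signature. The exact values show that the Lorentzian identity $\nu=r$ does not persist. We have not optimised the constants, and the logarithmic bound improves on the linear one only for very large $p$. Unlike those in [1], our parameters are not invariants of the endomorphism.

Two ingredients have classical antecedents. Lemma 1 is a concrete version, with signs, of the induction of orbits of Lusztig and Spaltenstein [12]. Prescribing a spectrum through the diagonal of an otherwise fixed matrix is the idea of the additive inverse eigenvalue problem [13]. Here the diagonal must also encode the Jordan structure.

Section 2 recalls the classification and proves a lemma that lengthens Jordan blocks. Section 3 gives the explicit form (Theorem 1). Section 4 contains the main result (Theorem 2) and the logarithmic lower bound. Section 5 settles signatures $(2,2)$ and $(2,3)$ (Theorem 3), and Section 6 applies the results to conformal geometry.

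## 2. Classification of skew-symmetric endomorphisms in $\mathbb R^{p,q}$

Let $V$ be a real vector space whose scalar product has $p$ negative and $q$ positive directions, with $1\le p\le q$. Fix a basis $\ell_j,k_j$ $(1\le j\le p)$, $u_a$ $(1\le a\le q-p)$ whose only non-zero products are $\langle \ell_j,k_j\rangle=\langle u_a,u_a\rangle=1$. We call $\operatorname{span}\{\ell_j,k_j\}$ the $j$-th *site*, and put
$$x_j=\ell_j+k_j,\qquad t_j=\ell_j-k_j,\qquad W=\operatorname{span}\{u_a\}.$$
Bivectors act by $(v\wedge w)z=\langle w,z\rangle v-\langle v,z\rangle w$.

For a real matrix $A$ indexed by a set of sites, let $\hat A=\sum A_{jj'}\,k_j\wedge\ell_{j'}$. It acts as $A$ on the $k$'s and as $-A^T$ on the $\ell$'s, and similar matrices give conjugate endomorphisms. The subspace
$$\mathfrak h=\operatorname{span}\{k_j\wedge \ell_j,\ u_{2a-1}\wedge u_{2a}\}$$
is a Cartan subalgebra, of dimension $r$.

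**Definition 1.** A *unified canonical form* is an affine subspace of $\mathfrak{so}(V)$ that meets the $O(V)$-orbit of every non-zero element. The least dimension of such a subspace is $\nu(p,q)$.

The coefficients of the characteristic polynomial define an invariant polynomial map $\mathfrak{so}(V)\to\mathbb R^r$ whose image has interior points. Hence $\nu(p,q)\ge r$. The results of [1, 2] give $\nu(1,q)=r$ for $q\geq2$.

On $V_{\mathbb C}$ consider the Hermitian form $H(v,w)=\langle v,\bar w\rangle$. For $F\in\mathfrak{so}(V)$ and $\beta\ge0$, the operator $N=-iF-\beta$ is self-adjoint. The form $H(N^{m-1}v,w)$ on $\ker N^m$ has rank equal to the number of Jordan blocks of $F$ of size $m$ at $i\beta$. Its inertia assigns a *sign* to each of these blocks.

**Proposition 1** ([3, 4, 5]). *Two elements of $\mathfrak{so}(V)$ are conjugate under $O(V)$ if and only if they have the same Jordan form and the same signs. Every element is an orthogonal sum of summands of two kinds.*

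- *Split summands $\hat A$, where $A$ is a real Jordan block that either has no eigenvalue on the imaginary axis or is nilpotent of even size.*
- *Summands $B^\epsilon_m(\beta)$, with $\epsilon=\pm1$, $\beta\ge0$, and $m$ odd if $\beta=0$. These have one Jordan block of size $m$ and sign $\epsilon$ at $i\beta$, together with its conjugate if $\beta>0$.*

*For even $m$ the signature of $B_m^\epsilon(\beta)$ is neutral. For odd $m$, the number of positive directions minus the number of negative ones is $2\epsilon$ if $\beta>0$, and $\epsilon$ if $\beta=0$.*

The following lemma builds long blocks out of short ones.

**Lemma 1.** *Let $K$ and $L$ be spanned by the $k_j$ and the $\ell_j$ of some sites, and let $U$ be a non-degenerate subspace orthogonal to them. On $K\oplus U\oplus L$ let*
$$F=\hat A+F_0+\sum_j b(k_j)\wedge\ell_j,\qquad F_0\in\mathfrak{so}(U),\quad b:K\to U \text{ linear}.$$
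*Suppose that the eigenvalues of $A$ and $F_0$ lie on the imaginary axis, and that for each $\beta\ge0$:*

1. *the blocks of $F_0$ at $i\beta$ have a common size $m$ and a common sign $\epsilon$;*
2. *$b$ induces an injection $\ker(A-i\beta)\to\operatorname{coker}(F_0-i\beta)$.*

*Let $n_1,\dots,n_d$ be the sizes of the blocks of $A$ at $i\beta$. Then $F$ has as many blocks at $i\beta$ as $F_0$. They have sign $\epsilon$ and sizes $m+2n_1,\dots,m+2n_d,m,\dots,m$.*

*Proof.* The operator $N=-iF-\beta$ preserves the complexified flag $L\subset L\oplus U$, and induces operators $N_A$ on $K$ and $N_0$ on $U$. Let $Y$, $Y_U$, $Y_L$ be its generalised kernels on the whole space, on $U$ and on $L$. The form $H$ is non-degenerate on $Y$, and the blocks of $N$ on $Y_L$ have sizes $n_1,\dots,n_d$. In particular, the sizes in the statement add up to $\dim Y$.

Take $v\in Y$ whose $K$-component $v_K$ satisfies $N_A^nv_K=0$. Then $N^nv$ has no $K$-component. If $u\in Y_U$ is its $U$-component,
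$$H(N^{2n+m-1}v,v)=H(N_0^{m-1}u,u).\tag{1}$$
By hypothesis 1, the right-hand side vanishes when $u\in N_0Y_U$ and has sign $\epsilon$ otherwise.

If $n\ge1$ and $z=N_A^{n-1}v_K\neq0$, then $u\equiv-ib(z)$ modulo the image of $N_0$. By hypothesis 2, (1) is then non-zero. Applying this to the least $n$ for which $N_A^nv_K=0$, we obtain
$$N^{2n+m-1}v=0\ \Longrightarrow\ N_A^{n-1}v_K=0\qquad(n\ge1).\tag{2}$$

Consequently $N^{n-1}Y_L$ is orthogonal to $\ker N^{2n+m-1}$, so it lies in $N^{2n+m-1}Y$. Intersecting with $\ker N$ shows that $F$ has at least $\#\{j:n_j\ge n\}$ blocks of size at least $2n+m$. Since $Y_U$ is a subquotient of $Y$, $F$ also has at least as many blocks of size at least $m$ as $F_0$. The ordered block sizes therefore dominate the stated ones term by term. The two sums agree, so the sizes agree.

Finally, if $N^{2n+m}v=0$ with $n\geq 0$, then $N_A^nv_K=0$ by (2). Equation (1) shows that every sign is $\epsilon$. ∎

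## 3. Canonical form in arbitrary signature

Fix $F\in\mathfrak{so}(V)$ and decompose it as in Proposition 1. For a summand $B^\epsilon_m(\beta)$ write $m=m_0+2n$ with $m_0\in\{1,2\}$. Its *head* is $B^\epsilon_{m_0}(\beta)$. Its *tail* is the real Jordan block with eigenvalue $i\beta$ and size $n$, a matrix of order $2n$ if $\beta>0$ and of order $n$ if $\beta=0$.

The space of the summand is that of its head plus one site for each row of its tail. A head of size one is a definite plane if $\beta>0$ and a line if $\beta=0$. We first place the heads, and then attach the tails by Lemma 1.

Choose $s$ larger than the modulus of every eigenvalue of $F$. Put $\Lambda(\lambda)=\lambda$ for real $\lambda$, and
$$\Lambda(y+i\beta)=\begin{pmatrix}y+\kappa&s\\-s&y-\kappa\end{pmatrix},\qquad \kappa=\sqrt{s^2-\beta^2},\quad 0<\beta<s.$$
This matrix has eigenvalues $y\pm i\beta$, and its eigenvectors have non-zero first coordinate. Only its diagonal depends on the eigenvalue.

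On two sites, numbered $1$ and $2$, define
$$h=k_1\wedge\ell_1-k_2\wedge\ell_2,\qquad J=\ell_1\wedge k_2+k_1\wedge\ell_2,$$
$$h'=k_1\wedge\ell_1+k_2\wedge\ell_2,\qquad J'=\ell_1\wedge\ell_2+k_1\wedge k_2 .$$
The algebra of these two sites is the sum of two commuting copies of $\mathfrak{sl}(2,\mathbb R)$. The first contains $h$ and $J$. The second contains $h'$, $\ell_1\wedge\ell_2$ and $k_1\wedge k_2$.

**Lemma 2.** *The sum of the heads can be realised, on $W$ and some of the sites, as a sum $F_0$ of the cells below, with at most one cell (f). The sites of each cell are renumbered from $1$. The vectors in the last two columns are called ports.*

| Cell | Space | Heads | $F_0$ | Ports, $\beta>0$ | Ports, $\beta=0$ |
|---|---|---|---|---|---|
| (a) | two sites | $B_2^\epsilon(\beta)$ | $\hat\Lambda(i\beta)\pm\ell_1\wedge\ell_2$ | $k_1$ | none |
| (b) | two sites | $B_1^+(\beta),B_1^-(\beta)$, $\beta>0$ | $\hat\Lambda(i\beta)$ | $x_1,t_2$ | none |
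| (c) | one site | $B_1^+(0),B_1^-(0)$ | $0$ | none | $x_1,t_1$ |
| (d) | two sites | a positive and a negative plane, $\beta_+\ne\beta_-$ | $\rho h+\rho'h'+s(J'\pm J)$ | $\ell_1$ | $\ell_1,\ell_2$ |
| (e) | $W$ | positive heads | $\sum\beta_a\,u_{2a-1}\wedge u_{2a}$ | $u_a$, $a$ odd | all $u_a$ |
| (f) | one site and $u_{q-p}$ | a negative line and a positive plane | $\beta\,x_1\wedge u_{q-p}/\sqrt2$ | $u_{q-p}$, as in (e) | $t_1$ |

*The space splits into five orthogonal invariant subspaces:*

- *$U_1$ and $U_2$, the cells (a) with $\epsilon=1$ and with $\epsilon=-1$;*
- *$U_3$ and $U_4$, the positive and the negative halves of the cells (b) and (c);*
- *$U_5$, the cells (d), (e) and (f).*

*Each $U_g$ satisfies hypothesis 1 of Lemma 1. For each $\beta$, take the ports in $U_g$ from the appropriate column and discard those in the image of $F_0-i\beta$. The rest form a basis of $\operatorname{coker}(F_0-i\beta)$ on $U_g$.*

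*Proof.* Each head of size two gives a cell (a). Among the heads of size one, remove pairs with equal $\beta$ and opposite signs for as long as possible. These give the cells (b) and (c). For each $\beta$, the remaining heads have a single sign, which is hypothesis 1 for $U_5$. It is clear for the other $U_g$.

Join the remaining lines in pairs, regarding each pair as a definite plane with $\beta=0$. At most one line is left over. The positive directions outnumber the negative ones by $q-p$. So each negative plane can be matched with a positive plane, necessarily with a different $\beta$, to give a cell (d). If no negative line is left, the other heads fill $W$ as in (e). Otherwise there are no positive lines and $q-p$ is odd. The other heads then give a cell (f), and a cell (e) on the first $q-p-1$ vectors of $W$.

We now check the formulas and the ports. Note that in a definite plane rotating with $\beta>0$, no non-zero real vector lies in the image of $F_0-i\beta$. This settles (e) and (f), and (c) is immediate.

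In (a) the two terms commute, so $\pm\ell_1\wedge\ell_2$ is the nilpotent part. The Jordan blocks have size two, and the two choices of sign give the two values of $\epsilon$. The cokernel of $F_0-i\beta$ is one-dimensional and maps onto that of $\Lambda(i\beta)-i\beta$, in which the real vector $k_1$ is non-zero.

In (b) we have $F_0^2=-\beta^2$ and $F_0x_1=-\kappa t_1-sx_2\perp t_2$. The planes $\operatorname{span}\{x_1,F_0x_1\}$ and $\operatorname{span}\{t_2,F_0t_2\}$ are therefore invariant, orthogonal, and definite of opposite signs.

In (d), conjugating in each copy of $\mathfrak{sl}(2,\mathbb R)$ takes $F_0$ to $c'J'\pm cJ$, where $c=\sqrt{s^2-\rho^2}$ and $c'=\sqrt{s^2-\rho'^2}$ are arbitrary in $(0,s]$. Moreover
$$c'J'\pm cJ=\tfrac12(c'\pm c)\,x_1\wedge x_2+\tfrac12(c'\mp c)\,t_1\wedge t_2 .$$
It suffices to take $c'=(\beta_++\beta_-)/2$ and $\pm c=(\beta_+-\beta_-)/2$. The totally null plane $\operatorname{span}\{\ell_1,\ell_2\}$ projects isomorphically onto each of the two definite invariant planes, which gives the claim about the ports. ∎

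From now on we use the matrix $G_{jj'}=(j')^{\,j}$, indexed by the positive integers. All its minors are generalised Vandermonde determinants, so none vanishes.

**Theorem 1.** *Let $w_j=\sum_aj^a u_a$. Every $F\in\mathfrak{so}(V)$ is conjugate under $O(V)$ to*
$$\begin{aligned}
&\sum_{j\le p}\big(\alpha_j\,k_j+\gamma_j\,w_j\big)\wedge\ell_j+\sum_a\beta_a\,u_{2a-1}\wedge u_{2a}+\sigma\,x_p\wedge u_{q-p}\\
&\quad+\sum_{j<p}\big(a_j\,\ell_j\wedge\ell_{j+1}+b_j\,\ell_j\wedge k_{j+1}+c_j\,k_j\wedge\ell_{j+1}+d_j\,k_j\wedge k_{j+1}\big)
\end{aligned}\tag{3}$$
*for suitable real coefficients. Terms involving $W$ are absent if $q=p$. In particular $\nu(p,q)\le r+5p-3$.*

*Proof.* Call a tridiagonal matrix with non-zero subdiagonal a *string*. Every real monic polynomial is the characteristic polynomial of a string: chain together companion blocks of order one and two. Every eigenvector of a string has non-zero last coordinate, so a string has one Jordan block for each eigenvalue.

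Realise each split summand by a string on consecutive sites. Place each cell (a)–(d) on consecutive sites, with a string on its left and a string in reversed order on its right. Either string may be empty. Attach the site $j$ of a string that is adjacent to the cell to a port $v$, by the term $v\wedge\ell_j$. The strings are chosen as follows.

- In (a), the left string is the tail, attached to $k_1$.
- In (b) and (c), the left string is the tail of the positive head, attached to $x_1$. The right string is the other tail, attached to $t_2$ or $t_1$ respectively.
- In (d), the left string carries one tail for each plane and is attached to $\ell_1$. This is possible because $\beta_+\neq\beta_-$. If one plane has $\beta=0$, the tail of its second line is the right string, attached to $\ell_2$.

Put the cell (f), if present, at site $p$. Its two tails form one left string attached to $\ell_p$, which has non-zero projection on both heads. Each tail belonging to (e) is a string whose last site $j$ is attached to $w_j$. The resulting endomorphism has the form (3).

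It remains to check hypothesis 2 of Lemma 1 on each $U_g$ with its strings. An eigenvector of a string is sent to a non-zero multiple of the vector to which the string is attached. Outside (e), these vectors are independent in the cokernel by Lemma 2. In the cokernel of (e), the coordinates of $w_j$ are the numbers $j^a$ if $\beta=0$, and $(1\pm ij)j^{2a-1}$ with a fixed sign if $\beta>0$. Here $a$ runs over the heads with that $\beta$. The vectors $w_j$ in use are therefore independent there, because the minors of $G$ do not vanish. Their possible components in (f) add only a triangular term.

Lemma 1 and Proposition 1 now identify the endomorphism with $F$. ∎

## 4. Reduction of the number of parameters

Most coefficients in (3) are spent on discrete information, namely where the Jordan blocks begin and end. We now store that information on the diagonal, which already belongs to $\mathfrak h$.

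Call a square matrix $P$ *periodic* if $P_{jj'}=0$ for $|j-j'|>6$ and $P_{j+4,j'+4}=P_{jj'}$ for $j\ne j'$. Its diagonal is unrestricted. Periodicity is preserved under conjugation by $D_t=\operatorname{diag}(t,t^2,t^3,\dots)$.

**Lemma 3.** *Let $A$ be a real matrix whose eigenvalues are all real or all non-real, and whose Jordan blocks all have even size. Then $A$ is similar to a periodic matrix.*

*Proof.* Put $\delta=1$ in the real case and $\delta=2$ otherwise, and take $s$ larger than the moduli of the eigenvalues. List the Jordan blocks with eigenvalue in the closed upper half-plane, keeping equal eigenvalues consecutive. Let their total size be $n$. They divide the positions $1,\dots,n$ into intervals, and each position is labelled by the eigenvalue of its interval.

We work on $\mathbb R^n\otimes\mathbb R^\delta$ and group the positions as
$$\{1\},\ \{2,3\},\ \dots,\ \{n-2,n-1\},\ \{n\}.$$
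The sizes are even, so each boundary between two intervals falls inside a pair. Introduce the basis
$$f_0=-2e_1,\qquad g_j=e_{2j}+e_{2j+1},\quad f_j=e_{2j}-e_{2j+1}\quad(0<j<n/2),\qquad g_{n/2}=e_n,$$
with dual basis $f_j^*,g_j^*$.

Let $P$ be the sum of the *links* $g_jf_{j-1}^*\otimes I$ and of one diagonal block for each group. On a single position labelled $\lambda$ the block is $\Lambda(\lambda)$. For the pairs, fix a small $\eta>0$ and put
$$Z_\pm=\eta\begin{pmatrix}\pm1&1\\-1&\mp1\end{pmatrix},\qquad\text{so that}\qquad Z_+=2\eta\, f g^*,\quad Z_-=-2\eta\, g f^* .$$
There are three kinds of pair.

- A pair inside an interval labelled $\lambda$ receives $I\otimes\Lambda(\lambda)+Z_+\otimes I$.
- A pair across a boundary with equal labels $\lambda$ is a *cut*. It receives $I\otimes\Lambda(\lambda)+Z_-\otimes I$.
- A pair with labels $\lambda\ne\mu$ is *mixed*. It receives
$$\big(\Lambda(\lambda)\oplus\Lambda(\mu)\big)+\eta\begin{pmatrix}0&1\\-1&0\end{pmatrix}\otimes I+\Delta(\eta),$$
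where $\Delta(\eta)$ is diagonal, tends to zero with $\eta$, and keeps the characteristic polynomial independent of $\eta$.

The correction $\Delta(\eta)$ exists by the implicit function theorem. Indeed, at $\eta=0$ the map from the diagonal entries to the characteristic polynomial is a local diffeomorphism. This is because the two factors are coprime and, when $\delta=2$, the two diagonal entries of each $\Lambda$ are distinct.

The off-diagonal entries are the same for all three kinds of pair, so $P$ is periodic. It is block triangular and has the characteristic polynomial of $A$.

Write $P=P_0+E$, where $E$ is the sum of the terms $Z_-\otimes I$. Then $P_0$ is a direct sum of *pieces*, obtained by separating $g_j$ from $f_j$ at every cut. Each piece contains at most one interval with a given label, and is block lower bidiagonal.

We claim that a piece has one Jordan block for each eigenvalue $\lambda$. The diagonal blocks having that eigenvalue are consecutive, and each has a one-dimensional eigenspace. For two consecutive ones, consider the number
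$$(\text{left eigenvector of the second})\cdot(\text{link})\cdot(\text{right eigenvector of the first}).$$
Let $w$ and $w^*$ be right and left eigenvectors of $\Lambda(\lambda)$, so that $w^*(w)\ne0$. For blocks that are not mixed, the relevant eigenvectors are $f\otimes w$ and $g^*\otimes w^*$. For mixed blocks they tend to $e_{2j+1}\otimes w$ and $e_{2j}^*\otimes w^*$ as $\eta\to0$. The number is therefore non-zero for small $\eta$.

It follows that the first non-zero component of an eigenvector of the piece must lie in the last diagonal block having the eigenvalue $\lambda$. This proves the claim, so $P_0$ is similar to $A$.

It remains to compare $P$ with $P_0$. At a cut, $g_j\otimes\mathbb R^\delta$ is invariant under $P_0$, and $f_j^*\otimes(\mathbb R^\delta)^*$ is invariant under its transpose. The action on them is by $\Lambda(\lambda)$ and its transpose. Hence $E$ commutes with $P_0$.

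On each generalised eigenspace, $N_0=P_0-\lambda$ satisfies $N_0E=EN_0=0$. All Jordan blocks have size at least two, so
$$\operatorname{im}E\subset\ker N_0\subset\operatorname{im}N_0 .$$
Thus $E^2=0$, and $(N_0+E)^j=N_0^j$ for $j\ge2$. The inclusion also gives $\operatorname{rank}(N_0+E)\le\operatorname{rank}N_0$. The reverse inequality holds because $N_0+E$ is block triangular with respect to the pieces, with the same diagonal blocks as $N_0$. Therefore $P$ is similar to $P_0$. ∎

The next lemma allows a fixed matrix to play the role of a generic one.

**Lemma 4.** *Let $Y\subset\mathbb C^n$ have dimension $d$, and let $M$ be a $d\times n$ matrix with no vanishing maximal minor. Then $MD_t$ is injective on $Y$ for all but finitely many $t$.*

*Proof.* Represent $Y$ by an $n\times d$ matrix in column echelon form. By the Cauchy–Binet formula,
$$\det(MD_tY)=\sum_I\det M_I\,\det Y_I\;t^{\sum_{j\in I}j}.$$
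Among the sets $I$ with $\det Y_I\ne0$, the set of pivots is the only one with least sum. So this polynomial is non-zero. ∎

**Lemma 5.** *Let $A$ be a real matrix whose eigenvalues are all real or all non-real. Then $A$ is similar to*
$$A'=P_1\oplus P_2\oplus\begin{pmatrix}P_3&G'\\0&P_4\end{pmatrix},\tag{4}$$
*where the $P_j$ are periodic and their orders depend only on $A$. They may be indexed by any disjoint sets of sites of those sizes. The block $G'$ is the corresponding submatrix of $G$, with every second column replaced by zero in the non-real case.*

*Suppose also that each eigenvalue $\lambda$ is given a set $R_\lambda$ of at least $\dim\ker(A-\lambda)$ positive integers. Then $A'$ can be chosen so that the rows $R_\lambda$ of $G$ define an injective map on $\ker(A'-\lambda)$, for every $\lambda$.*

*Proof.* The Jordan blocks of size one give $P_1=\bigoplus\Lambda(\lambda)$. Those of even size give $P_2$, by Lemma 3. Shorten each remaining block by one and realise the results by $P_3$, again by Lemma 3. Let $P_4$ contain one $\Lambda(\lambda)$ for each shortened block, and keep in $G'$ the first column of each $\Lambda(\lambda)$.

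Conjugate $P_1\oplus P_2\oplus P_3$ by $D_t$. The eigenvectors of $\Lambda(\lambda)$ have non-zero first coordinate. So Lemma 4, applied to the left kernel of $P_3-\lambda$ and to $t^{-1}$, shows that
$$G':\ker(P_4-\lambda)\to\operatorname{coker}(P_3-\lambda)$$
is bijective for all but finitely many $t$.

For such $t$, let $T$ be the last summand of (4) and $Y$ its generalised $\lambda$-eigenspace. Since $P_4$ is diagonalisable, $(T-\lambda)Y$ is exactly the generalised eigenspace of $P_3$. Its codimension in $Y$, which is the number of Jordan blocks of $T$ at $\lambda$, equals the number of blocks of $P_3$ at $\lambda$. Hence every block of $P_3$ is lengthened by one, and $A'$ is similar to $A$.

We also obtain $\ker(T-\lambda)=\ker(P_3-\lambda)$. Thus $\ker(A'-\lambda)$ is the image under $D_t$ of a fixed subspace, and Lemma 4 gives the last assertion. ∎

Finally, we must accommodate a bounded number of periodic matrices of unknown orders.

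**Lemma 6.** *The set $\{1,\dots,p\}$ can be divided into $n\le1+49\ln p$ intervals, called segments, with the following property. Whenever $p=p_1+\dots+p_{49}$ with integers $p_j\ge0$, the segments can be distributed into $49$ sets, called zones, of sizes $p_1,\dots,p_{49}$.*

*Proof.* While $p'>0$ sites remain, cut off a segment of length $\lceil p'/49\rceil$. Each step multiplies $p'$ by at most $48/49$, which gives the bound on $n$. To distribute the segments, give each in turn to a zone with the largest unfilled demand. That demand is at least $\lceil p'/49\rceil$. ∎

Let $\mathcal E$ be spanned by the following elements. Each of the letters $y,y'$ stands for $\ell$ or $k$.

- **(E1)** $\sum y_j\wedge y'_{j+d}$, for each segment and each $1\le d\le 6$. The sum runs over the $j$ in one residue class modulo $4$ with $j$ and $j+d$ in the segment.
- **(E2)** $y_j\wedge y'_{j'}$, where $j$ is among the last six sites of a segment and $j'$ is among the first six of a later segment.
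- **(E3)** $\sum G_{jj'}\,y_j\wedge\ell_{j'}$, where $j$ and $j'$ run over one parity class each in two distinct segments. We also allow $j$ to run over a parity class in $\{p+1,\dots,q\}$, with $y_j$ replaced by $u_{j-p}$.
- **(E4)** $x_j\wedge u_{q-p}$, for each segment $\{j\}$ of length one, if $q>p$.

This space depends only on the signature. Counting the generators gives
$$\dim\mathcal E\le96n+72n(n-1)+\big(8n(n-1)+4n\big)+n\le101n^2 .$$

**Theorem 2.** *In every signature, the subspace $\mathfrak h+\mathcal E$ meets every $O(V)$-orbit in $\mathfrak{so}(V)$. Consequently*
$$r\le\nu(p,q)\le r+101\,(1+49\ln p)^2 .$$

*Proof.* Given $F$, arrange its heads as in Lemma 2. We use the following zones.

- Four zones hold the cells (a), according to $\epsilon$ and the sign in the table. There is one zone each for (b), (c) and (f), and there are two for (d), according to its sign.
- For each $U_g$, the tails with $\beta>0$ form one matrix and those with $\beta=0$ form another. This gives eight *tail matrices*, since $U_1$ and $U_2$ have no heads with $\beta=0$. The split summands give two more matrices, one with real and one with non-real eigenvalues. Each of these ten matrices needs four zones for its form (4).

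There are $49$ zones, some possibly empty, and their sizes add up to $p$. Realise them by Lemma 6, listing the sites of each zone in increasing order.

Consider an endomorphism supported on one zone. Suppose that its coefficients between distinct sites, counted by position in the zone, have period four and vanish at distance greater than six. It then belongs to $\mathfrak h+\mathcal E$: the terms within a site lie in $\mathfrak h$, those within a segment come from (E1), and those between segments come from (E2).

This applies to each $\hat P_j$. It also applies to each zone of cells (a)–(d), because $s$ and the signs are constant in the zone. The cell (e) lies in $\mathfrak h$, the cell (f) is covered by (E4), and each $G'$ is covered by (E3).

It remains to attach the tails. For a tail matrix $A'$ of $U_g$, let $v_j$ be the ports of $U_g$ in the appropriate column of the table. Each port is indexed by its site, and $u_a$ is indexed by $p+a$. Add the term
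$$\sum_{j,j'}G_{jj'}\,v_j\wedge\ell_{j'},$$
where $j'$ runs over the sites of $A'$. The ports of a given type occupy full parity classes of the segments, or of $\{p+1,\dots,q\}$. So this term is a combination of the elements (E3).

For each eigenvalue $i\beta$ of $A'$, let $R_{i\beta}$ index the ports that are non-zero in $\operatorname{coker}(F_0-i\beta)$. By Lemma 2 they form a basis, so their number is the number of heads of $U_g$ with that $\beta$. This is at least $\dim\ker(A'-i\beta)$. Choose $A'$ as in the last assertion of Lemma 5.

Both hypotheses of Lemma 1 now hold on each $U_g$ together with its tail sites. These five subspaces and the sites of the split summands are mutually orthogonal and invariant. The element of $\mathfrak h+\mathcal E$ that we have built therefore has the Jordan form and the signs of $F$. By Proposition 1 it is conjugate to $F$. ∎

A form that contains a Cartan subalgebra cannot have bounded excess.

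**Proposition 2.** *Let $p\ge2$. If the direction space of a unified canonical form $S$ contains a Cartan subalgebra $\mathfrak c$, then $\dim S\ge r+\lfloor\log_4(p/2)\rfloor$.*

*Proof.* For each $j\ge0$ with $2\cdot4^j\le p$, the form contains an element $F_j$ with $F_j^2=0$ and rank $2\cdot4^j$. To see this, take a sum of $4^j$ nilpotent split summands of size two.

Suppose that $F_j=C+R$, where $C\in\mathfrak c$ and $R$ is a combination of $F_0,\dots,F_{j-1}$. Then $\operatorname{rank}R<\frac13\operatorname{rank}F_j$. The element $C$ is semisimple and $C^2=-F_jR-RC$, so
$$\operatorname{rank}C=\operatorname{rank}C^2\le2\operatorname{rank}R .$$
This gives $\operatorname{rank}F_j\le3\operatorname{rank}R$, a contradiction.

The $F_j$ are thus independent modulo $\mathfrak c$. The linear span of $S$ has dimension at most $\dim S+1$, and the bound follows. ∎

**Remark.** For forms containing a Cartan subalgebra, the least excess over $r$ therefore lies between constant multiples of $\log p$ and $\log^2p$ for large $p$. We do not know whether $\nu(p,q)-r$ is bounded when arbitrary affine subspaces are allowed.

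## 5. Optimal canonical forms in signatures $(2,2)$ and $(2,3)$

Write $V=\operatorname{span}\{\ell,k\}\oplus V_0$, where $\ell=\ell_2$, $k=k_2$ and $V_0$ is a Minkowski space. For $u,v\in V_0$ put
$$F(u,v)=u\wedge\ell+v\wedge k .$$

**Theorem 3.** *We have $\nu(2,2)=\nu(2,3)=3$. In signature $(2,2)$, every non-zero element is conjugate to $F(u,v)$ with*
$$u=\ell_1+\gamma k_1,\qquad v=\alpha\ell_1+\sigma k_1 .\tag{5}$$
*In signature $(2,3)$, let $e_0,e_1,e_2$ be an orthonormal basis of $V_0$ with $e_0$ timelike. Every non-zero element is conjugate to $F(u,v)$ with*
$$u=(b-1)e_0+be_1+(1+a)e_2,\qquad v=-(\tau+b)e_0-be_1+(\tau+a)e_2 .\tag{6}$$

*Proof in signature $(2,2)$.* Identify the algebra with $\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak{sl}(2,\mathbb R)$. The group $O(2,2)$ acts through the inner automorphisms of each factor, the exchange of the factors, and simultaneous conjugation by $\operatorname{diag}(1,-1)$. Up to normalisation, (5) consists of the pairs
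$$\begin{pmatrix}0&1\\ \sigma&0\end{pmatrix},\qquad\begin{pmatrix}0&\alpha\\ \gamma&0\end{pmatrix}.$$
Given a non-zero pair, exchange the factors if necessary so that the first component is non-zero. It can be brought to the first form by $GL(2,\mathbb R)$. The second component can then be brought to the second form by $SL(2,\mathbb R)$.

Suppose that an affine plane $S$ were a unified canonical form. It would meet the union of the two factors in infinitely many points, so it would contain a line in one of them. Its projection to the other factor would then consist of multiples of a single matrix. But $S$ must contain a pair with both components elliptic and a pair with both components hyperbolic. This is impossible.

*Proof in signature $(2,3)$.* We proceed in four steps.

**Step 1: every $F\neq0$ is conjugate to some $F(u,v)$.** We need a Lorentzian plane $V_1$ such that $F$ maps $V_1$ and $V_1^\perp$ into each other.

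Each indecomposable summand is an orthogonal sum of two *halves* that $F$ maps into each other. For a cyclic summand, apply the even and the odd powers of $F$ to a cyclic vector. For the nilpotent split summand of size two, take its two sites.

A summand of dimension at least three has a two-dimensional Lorentzian half. In the cyclic case this holds because it has a two-dimensional half on which $F^2$ is not diagonalisable over $\mathbb R$. If $F$ vanishes on the complement of such a summand, take this half as $V_1$.

Otherwise $F$ has either two non-zero summands, or a single one of dimension two. With two non-zero summands, the possibilities are:

- two boosts;
- a boost and $B_1^+(\beta)$;
- a boost and $B_3^+(0)$;
- $B_1^-(\beta')$ and $B_1^+(\beta)$;
- $B_3^-(0)$ and $B_1^+(\beta)$.

In each case, choose one-dimensional halves of opposite signs, one from each summand. With a single non-zero summand, combine one half with a line of the opposite sign in the kernel.

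**Step 2: simple elements.** The vectors $n=e_2-e_0$, $e_2$, $m=e_0+e_1$ form a basis of $V_0$, and (6) reads
$$u=n+ae_2+bm,\qquad v=\tau n+ae_2-bm .$$
The products $X=\langle u,u\rangle$, $Y=\langle v,v\rangle$, $P=\langle u,v\rangle$ are
$$X=a^2+2(a+b),\qquad Y=a^2+2\tau(a-b),\qquad P=a^2+a-b+\tau(a+b).$$
The element $F(u,v)$ is a simple bivector exactly when $u$ and $v$ are dependent. In (6) this happens on three lines.

- On $a=b=0$ we get $n\wedge(\ell+\tau k)$. This represents the three kinds of degenerate plane.
- On $\tau=1$, $b=0$ we get $u\wedge(\ell+k)$ with $X=a^2+2a$. This gives all rotations of a positive plane.
- On $\tau=-1$, $a=0$ we get $u\wedge(\ell-k)$ with $X=2b$. This gives all rotations of a negative plane and all boosts.

Every non-zero simple orbit therefore occurs.

**Step 3: independent $u,v$.** By Witt's theorem the orbit of $F(u,v)$ is determined by $(X,Y,P)$. We may also exchange $u$ and $v$, or replace them by $\lambda u$ and $v/\lambda$. So it suffices to match $P$, $XY$ and the unordered signs of $X$ and $Y$.

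Fix $P$, and use $a$ and $c=a+b\ne0$ as parameters, solving for $\tau$. Then
$$X=a^2+2c,\qquad Y=a^2+\frac{2(2a-c)(P-a^2-2a+c)}{c}.$$

*Case $X>0$, $Y\ne0$.* Take $|a|$ large, so that $P<a^2+2a$. The vectors (6) are then independent by Step 2. As $c$ increases through $(-a^2/2,0)$, we have $X>0$. The product $XY$ starts at $0$ and tends to infinity with the sign of $a$. All non-zero values are attained.

*Case $X,Y<0$.* The span of $u$ and $v$ is Lorentzian, so $XY<P^2$. If $P>0$, take $a=0$ and $-P<c<0$. Then $X=2c$ and $Y=-2(P+c)$, so $XY$ takes every value in $(0,P^2)$.

If $P<0$, note that $F^2$ has eigenvalues $-P\pm\sqrt{XY}$ on $\operatorname{span}\{\ell,k\}$. Thus $F$ has four distinct non-zero real eigenvalues, which determine its orbit. That orbit is also given by $(-X,-Y,P)$, covered by the first case.

*Case $X=0$.* Take $c=-a^2/2$ with $a\neq0$. Then
$$Y=4(a+2)^2-2(a+4)P/a .$$
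If $P\ne0$, the vectors are independent, and $Y$ takes all real values on the half-line $aP>0$. If $P=0$, an independent pair spans a degenerate plane in $V_0$, which forces $Y>0$. This is realised by $a=2$, $b=-4$.

Up to exchanging $u$ and $v$, these cases are exhaustive. Hence (6) is a unified canonical form.

**Step 4: two parameters do not suffice.** Suppose that an affine plane $S$ were a unified canonical form. The components of $F\wedge F\in\Lambda^4V\cong V$ are five polynomials on $S$ of degree at most two. They vanish simultaneously exactly at the simple elements. At any other element, the vector they define spans $\ker F$. There are infinitely many simple orbits, so by Bézout's theorem the polynomials have a non-constant greatest common divisor.

If this divisor has degree two, all non-simple elements of $S$ have the same kernel. But $S$ must contain non-simple elements with spacelike kernel and with timelike kernel.

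If it has degree one, the simple elements of $S$ form a line and at most one further point. The line then contains a rotation $F_+$ of a positive plane and a rotation $F_-$ of a negative plane. All its points are simple, so $F_+\wedge F_-=0$. This is impossible, because the two planes intersect trivially. ∎

## 6. Applications

The Killing vectors of $\mathrm{AdS}_{q+1}$ form $\mathfrak{so}(2,q)$. Theorem 3 therefore gives optimal unified canonical forms for them in spacetime dimensions three and four. Theorem 1 gives a form in every dimension, with at most seven parameters more than the rank.

For the conformal interpretation, write $V=\operatorname{span}\{\ell,k\}\oplus V_0$ and embed $V_0$ in the null cone by
$$y\mapsto k+y-\tfrac12\langle y,y\rangle\ell .$$
The projectivised cone is the conformal compactification of $V_0$. This identifies $\mathfrak{so}(p,q)$ with the global conformal Killing vectors of $\mathbb R^{p-1,q-1}$, and conjugation with the action of the conformal group. Theorems 1 and 2 thus give unified canonical forms for these vector fields in every signature.

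Projecting the linear flow of $F(u,v)$ to $V_0$ gives the vector field
$$\xi=u+\langle v,y\rangle\,y-\tfrac12\langle y,y\rangle\,v .\tag{7}$$
Theorem 3 then yields the Lorentzian counterpart of the form $(\mu_0+z^2)\partial_z+\text{c.c.}$ found in [1] for the Euclidean plane.

**Corollary 1.** *Every non-zero conformal Killing vector of $\mathbb M^{1,2}$ is conformally equivalent to (7), with $u$ and $v$ given by (6). Every non-zero global conformal Killing vector of $\mathbb M^{1,1}$ is conformally equivalent, in null coordinates, to*
$$(1+\sigma y_+^2)\,\partial_{y_+}+(\gamma+\alpha y_-^2)\,\partial_{y_-}.$$
*In neither case does an affine family with fewer than three parameters have this property.*

## References

1. M. Mars and C. Peón-Nieto, *Skew-symmetric endomorphisms in $\mathbb M^{1,3}$: A unified canonical form with applications to conformal geometry*, arXiv:2006.10425.
2. M. Mars and C. Peón-Nieto, *Skew-symmetric endomorphisms in $\mathbb M^{1,n}$: A unified canonical form with applications to conformal geometry*, arXiv:2012.11999.
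3. N. Burgoyne and R. Cushman, *Conjugacy classes in linear groups*, J. Algebra 44 (1977), 339–362.
4. D. Ž. Djoković, J. Patera, P. Winternitz and H. Zassenhaus, *Normal forms of elements of classical real and complex Lie and Jordan algebras*, J. Math. Phys. 24 (1983), 1363–1374.
5. I. Gohberg, P. Lancaster and L. Rodman, *Indefinite Linear Algebra and Applications*, Birkhäuser, 2005.
6. S. Holst and P. Peldán, *Black holes and causal structure in anti-de Sitter isometric spacetimes*, arXiv:gr-qc/9705067.
7. O. Madden and S. F. Ross, *Quotients of anti-de Sitter space*, arXiv:hep-th/0401205.
8. J. Figueroa-O'Farrill and J. Simón, *Supersymmetric Kaluza–Klein reductions of AdS backgrounds*, arXiv:hep-th/0401206.
9. V. E. Didenko and N. K. Dosmanbetov, *Classifying double copies and multicopies in AdS*, arXiv:2605.12359.
10. B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963), 327–404.
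11. J. An and D. Ž. Djoković, *Universal subspaces for compact Lie groups*, arXiv:0802.1915.
12. G. Lusztig and N. Spaltenstein, *Induced unipotent classes*, J. London Math. Soc. (2) 19 (1979), 41–52.
13. S. Friedland, *Inverse eigenvalue problems*, Linear Algebra Appl. 17 (1977), 15–51.
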